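# A short proof of the propagation theorem for Wigner kernels and Wigner wave front sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cordero, Giacchi and Rodino considered Schrödinger equations with a quadratic Hamiltonian and a perturbation in $S^0_{0,0}$. They proved that the Wigner kernel of the propagator is concentrated along the classical flow, and that this flow transports the Wigner wave front set. We prove both statements by conjugating the Dyson series with a phase-space shift and differentiating in the shift. The proof uses no modulation spaces, Gabor matrices or composition of symbols, and it never constructs a symbol for the propagator.

An independent appendix treats the factorization theorem from which the original proof starts. Its claimed extension to $M^{\infty,q}$, $q<1$, is false, and we prove the sharp replacement.

## 1. The theorem

### Notation

The phase-space shifts on $L^2(\mathbb R^n)$ are
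$$\rho(x,\xi)f(u)=e^{2\pi i\xi\cdot(u-x/2)}f(u-x).$$
A unitary operator $\mu$ is *metaplectic*, with matrix $\chi\in Sp(n,\mathbb R)$, if $\mu\rho(y)\mu^{-1}=\rho(\chi y)$ for all $y$. Write $\overline Tf=\overline{T\bar f}$. Directly from the definition, products, inverses, conjugates and tensor products of metaplectic operators are metaplectic. So is $F\mapsto F\circ L$ when $L$ is linear with $\det L=1$.

Let $\mathrm{Op}$ denote Weyl quantization, and let $a$ be a real quadratic form on $\mathbb R^{2d}$. The operator $S_t=e^{it\mathrm{Op}(a)}$ is metaplectic, and its matrix $\chi_t$ is the classical flow [F, Ch. 4]. Put
$$V=\mathrm{Op}(\sigma),\qquad U_t=e^{it(\mathrm{Op}(a)+V)}.$$
Except in the appendix, $\sigma$ belongs to $S^0_{0,0}$: it is smooth, possibly complex-valued, and bounded together with all its derivatives.

For a metaplectic operator $\mu(\mathcal A)$ with matrix $\mathcal A\in Sp(2d,\mathbb R)$, set
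$$W_{\mathcal A}(f,g)=\mu(\mathcal A)(f\otimes\bar g),\qquad W_{\mathcal A}f=W_{\mathcal A}(f,f).$$
For $f\in L^2(\mathbb R^d)$, a point $z_0\ne0$ lies outside $WF_{\mathcal A}(f)$ if there is an open cone $\Gamma\subset\mathbb R^{2d}\setminus\{0\}$ containing $z_0$ such that $\langle z\rangle^NW_{\mathcal A}f\in L^2(\Gamma)$ for all $N$. Here $\langle z\rangle=(1+|z|^2)^{1/2}$.

The operator
$$\mu_tF=\big[\mu(\mathcal A)(S_t\otimes\overline{S_t})F\big]\circ\chi_t$$
is metaplectic. Call its matrix $\mathcal A_t$ and take $\mu(\mathcal A_t)=\mu_t$, so that
$$W_{\mathcal A_t}(f,g)=W_{\mathcal A}(S_tf,S_tg)\circ\chi_t. \tag{1}$$
This agrees with the definition of $\mathcal A_t$ in [CGR, §7]. There $\mathcal A$ is covariant, so $W_{\mathcal A}=\Sigma*W$, where $W$ is the classical Wigner distribution. Since $W(S_tf,S_tg)=W(f,g)\circ\chi_t^{-1}$, formula (1) becomes their definition $W_{\mathcal A_t}=(\Sigma\circ\chi_t)*W$.

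Finally, a continuous function $m>0$ is *moderate* if $m(z)\le C\langle z-w\rangle^Nm(w)$ for some $C,N\ge0$ and all $z,w$.

**Theorem 1.** *Let $\sigma\in S^0_{0,0}(\mathbb R^{2d})$, $\mathcal A\in Sp(2d,\mathbb R)$ and $t\in\mathbb R$.*

**(a)** *There is a bounded operator on $L^2(\mathbb R^{2d})$, with Schwartz kernel $k$, such that*
$$W_{\mathcal A}(U_tf,U_tg)(z)=\int k(z,w)\,W_{\mathcal A_t}(f,g)(w)\,dw,\qquad f,g\in L^2(\mathbb R^d).$$
*For every real $N\ge0$, both $\langle w-\chi_t^{-1}z\rangle^Nk(z,w)$ and $\langle z-\chi_tw\rangle^Nk(z,w)$ are kernels of bounded operators on $L^2(\mathbb R^{2d})$.*

**(b)** *For every moderate $m$, with constants independent of $f,g\in L^2(\mathbb R^d)$,*
$$\big\|m\cdot\big(W_{\mathcal A}(U_tf,U_tg)\circ\chi_t\big)\big\|_2\asymp\big\|m\cdot W_{\mathcal A_t}(f,g)\big\|_2 .$$

**(c)** *For every $f\in L^2(\mathbb R^d)$,*
$$WF_{\mathcal A}(U_tf)=\chi_t\big(WF_{\mathcal A_t}(f)\big).$$

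### Previous results

Parts (a) and (c), for covariant shift-invertible $\mathcal A$, form the main result of Cordero, Giacchi and Rodino [CGR, Proposition 7.4 and Theorem 7.7]. Their proof rests on five results:

1. The factorization $U_t=S_t\mathrm{Op}(b_t)$ with $b_t$ in a weighted Sjöstrand class. This is due to Cordero, Gröchenig, Nicola and Rodino [CGNR], and uses Gröchenig's almost diagonalization theorem [G].
2. The description of $S^0_{0,0}$ as an intersection of modulation spaces.
3. An identity $W_{\mathcal A}(\mathrm{Op}(b)f)=\mathrm{Op}(c)W_{\mathcal A}f$, with control of the symbol $c$ on $\mathbb R^{4d}$ [CGR, §5].
4. A kernel estimate for $S^0_{0,0}$ operators, due to Cordero and Rodino [CR, Lemma 5.3].
5. An adaptation of their microlocality theorem [CR, Theorem 1.6].

Giacchi and Tramontana [GT] later proved microlocality and propagation inclusions for arbitrary $\mathcal A$ and for cross-distributions. They also start from the factorization in item 1. Integral representations of the Wigner kernel are given in [CGR2].

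### What is new

The contribution is the proof, which uses none of items 1–5. Items 1–4 are replaced by termwise differentiation of the Dyson series and one algebraic identity, formula (4) below. Item 5 is replaced by Taylor's formula for a polynomial and a choice of weight. Part (b) is a by-product. In view of [GT], we claim no novelty for allowing general $\mathcal A$.

Measuring the regularity of an operator by commutators, or by conjugation with shifts, is an idea of Beals [B] and Cordes [Co]; see also [FL]. We do not use their characterization theorems.

Apart from the metaplectic facts above, we quote two textbook results. They are the ones that construct $U_t$ in the first place.

**Calderón–Vaillancourt theorem** ([CV], [F, Ch. 2]). There are $C,r$ depending only on $d$ such that
$$\|\mathrm{Op}(\sigma)\|_{L^2\to L^2}\le C\max_{|\alpha|\le r}\|\partial^\alpha\sigma\|_\infty .$$

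**Dyson series** ([EN, §III.1]). For any bounded $V$, the operators $U_t$ form a strongly continuous group. With $V_\tau=S_{-\tau}VS_\tau$ and strong integrals,
$$B:=S_{-t}U_t=I+\sum_{n\ge1}i^n\int_0^t\!\int_0^{\tau_1}\!\!\cdots\!\int_0^{\tau_{n-1}}V_{\tau_1}\cdots V_{\tau_n}\,d\tau_n\cdots d\tau_1. \tag{2}$$
In particular, $B$ is invertible.

## 2. Proof of Theorem 1

Fix $t$. For a bounded operator $T$ on $L^2(\mathbb R^d)$, write $T^y=\rho(y)^{-1}T\rho(y)$. For operator-valued functions, "smooth" means $C^\infty$ in operator norm.

### Step 1. The map $y\mapsto B^y$ is smooth

Conjugation by a shift translates the Weyl symbol, and $S_\tau\rho(y)=\rho(\chi_\tau y)S_\tau$. Hence
$$V_\tau^y=S_{-\tau}\,\mathrm{Op}\big(\sigma(\cdot+\chi_\tau y)\big)\,S_\tau .$$
By Taylor's formula and Calderón–Vaillancourt, this is smooth in $y$. Its $y$-derivatives of order at most $r$ are strongly continuous in $\tau$, and have norm at most $C_r$ for all $y$ and $|\tau|\le|t|$.

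By Leibniz's rule, the derivatives of order at most $r$ of
$$(V_{\tau_1}\cdots V_{\tau_n})^y=V_{\tau_1}^y\cdots V_{\tau_n}^y$$
have norm at most $n^rC_r^n$. Since $\sum_n n^rC_r^n|t|^n/n!<\infty$ for every $r$, we may conjugate (2) by $\rho(y)$ and differentiate under the sum and the integrals. So $B^y$ is smooth, and therefore so is its inverse $(B^{-1})^y$.

### Step 2. Passing to the Wigner side

Define a bounded invertible operator on $L^2(\mathbb R^{2d})$ by
$$K=\mu_t(B\otimes\overline B)\mu_t^{-1}.$$
By (1) and $U_t=S_tB$,
$$K\,W_{\mathcal A_t}(f,g)=W_{\mathcal A_t}(Bf,Bg)=W_{\mathcal A}(U_tf,U_tg)\circ\chi_t. \tag{3}$$

Let $M_\zeta=\rho(0,\zeta)$ be multiplication by $e^{2\pi i\zeta\cdot z}$ on $L^2(\mathbb R^{2d})$. Then $\mu_t^{-1}M_\zeta\mu_t=\rho(\mathcal A_t^{-1}(0,\zeta))$. Every shift on $L^2(\mathbb R^{2d})$ splits as
$$\rho\big((x,x'),(\xi,\xi')\big)=\rho(x,\xi)\otimes\overline{\rho(x',-\xi')}.$$
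So $\mu_t^{-1}M_\zeta\mu_t=\rho(P\zeta)\otimes\overline{\rho(Q\zeta)}$ for two linear maps $P,Q$, and
$$\boxed{\,M_\zeta^{-1}KM_\zeta=\mu_t\big(B^{P\zeta}\otimes\overline{B^{Q\zeta}}\big)\mu_t^{-1}.\,} \tag{4}$$

The right side is smooth in $\zeta$ by Step 1. If $\kappa$ is the Schwartz kernel of $K$, the left side has kernel $e^{2\pi i\zeta\cdot(w-z)}\kappa(z,w)$. Differentiating at $\zeta=0$ shows that, for every multi-index $\alpha$,
$$(w-z)^\alpha\kappa(z,w)\ \text{ is the kernel of a bounded operator }K_\alpha. \tag{5}$$
Replacing $B$ by $B^{-1}$ shows that $K^{-1}$ has the same property.

### Step 3. Proof of (a)

By (3), we may take $k(z,w)=\kappa(\chi_t^{-1}z,w)$. It suffices to show that $\langle L(w-z)\rangle^N\kappa(z,w)$ is the kernel of a bounded operator for $L=I$ and $L=\chi_t$. When $N$ is an even integer, the factor is a polynomial in $w-z$, so this follows from (5).

For other $N$, choose an integer $j$ with $2j>N+2d$, and let $K'$ be the bounded operator corresponding to the exponent $2j$. The function $\psi=\langle L\,\cdot\,\rangle^{N-2j}$ is integrable together with all its derivatives, so $\hat\psi\in L^1$. The bounded operator
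$$\int\hat\psi(\zeta)\,M_\zeta^{-1}K'M_\zeta\,d\zeta$$
has the required kernel.

### Step 4. Proof of (b)

Let $m$ be moderate with exponent $N$, and choose an integer $j$ with $2j>N+d$. For $p\in\mathbb R^{2d}$, Taylor's formula gives the polynomial identity
$$\langle w-p\rangle^{2j}=\sum_{|\alpha|\le2j}c_\alpha(z-p)\,(w-z)^\alpha,\qquad c_\alpha=\frac{\partial^\alpha\langle\cdot\rangle^{2j}}{\alpha!}.$$
Multiply it by $\kappa(z,w)$ and apply the resulting operators to $\langle\cdot-p\rangle^{-2j}F$, where $F$ is a Schwartz function. By (5),
$$KF=\sum_{|\alpha|\le 2j} c_\alpha(\cdot-p)\,K_\alpha\big(\langle\cdot-p\rangle^{-2j}F\big).$$
The polynomials $c_\alpha$ are bounded on the unit ball. Therefore
$$\int_{|z-p|<1}|KF(z)|^2\,dz\le C\int\langle w-p\rangle^{-4j}|F(w)|^2\,dw, \tag{6}$$
with $C$ independent of $p$. By density, (6) holds for all $F\in L^2$.

Multiply (6) by $m(p)^2$ and integrate in $p$. Since $m$ is moderate,
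$$\int_{|z-p|<1}m(p)^2\,dp\ge c\,m(z)^2,\qquad \int m(p)^2\langle w-p\rangle^{-4j}\,dp\le C\,m(w)^2.$$
Thus $\|mKF\|_2\le C\|mF\|_2$. The same argument applies to $K^{-1}$, and (3) gives (b).

### Step 5. Proof of (c)

Suppose that $F\in L^2$, and that $\langle z\rangle^NF\in L^2(\Gamma)$ for all $N$, where $\Gamma\subset\mathbb R^{2d}\setminus\{0\}$ is an open cone containing $z_0$. Put
$$\delta(z)=\operatorname{dist}(z,\mathbb R^{2d}\setminus\Gamma),\qquad m=(1+\delta)^N.$$
The weight $m$ is moderate because $\delta$ is 1-Lipschitz. It equals $1$ outside $\Gamma$ and is at most $(1+|z|)^N$ on $\Gamma$. Hence $mF\in L^2$, and Step 4 gives $mK^{\pm1}F\in L^2$.

For small $c>0$, the open cone $\Gamma'=\{z:\delta(z)>c|z|\}$ contains $z_0$. On it, $m\ge(1+c|z|)^N$. So $\langle z\rangle^NK^{\pm1}F\in L^2(\Gamma')$ for all $N$.

Thus both $K$ and $K^{-1}$ preserve rapid decay near any given direction. By (3), $z_0\notin WF_{\mathcal A_t}(f)$ if and only if $\chi_tz_0\notin WF_{\mathcal A}(U_tf)$. This proves Theorem 1. ∎

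### A remark on the statement

The introduction of [CGR] prints (c) with $\mathcal A$ in place of $\mathcal A_t$, whereas their Theorem 7.7 has $\mathcal A_t$. The two agree for the classical Wigner distribution. In general the subscript is needed, even when $\sigma=0$.

To see this, take $d=1$ and $a=\pi x^2$. Let $W_{\mathcal A}$ be the $\tau$-Wigner distribution with $\tau=1/4$, which is covariant and shift-invertible. Then (1) reads
$$W_{\mathcal A_t}(f,g)(x,\xi)=\int f(x+\tfrac\eta4)\,\overline{g(x-\tfrac{3\eta}4)}\,e^{-i\pi t\eta^2/2-2\pi i\xi\eta}\,d\eta .$$
Let $f(x)=\langle x\rangle^{-1}$. All derivatives of $f$ are in $L^2$, so $\xi^NW_{\mathcal A}f\in L^2$ for all $N\in\mathbb N$. Hence $WF_{\mathcal A}(f)\subset\{\xi=0\}$.

Now let $g(x)=e^{-\pi x^2}$, $z_0=(3/4,-t/2)$ and $\Psi_R=W_{\mathcal A_t}(g(\cdot-R),g)$. A change of variables gives $|\Psi_R|=|\Psi_0(\cdot-Rz_0)|$, and $\Psi_0$ is a Schwartz function. If $z_0\notin WF_{\mathcal A_t}(f)$, then $\langle W_{\mathcal A_t}f,\Psi_R\rangle$ decays rapidly as $R\to\infty$. But by unitarity this pairing equals $\langle f,g(\cdot-R)\rangle\overline{\langle f,g\rangle}\asymp R^{-1}$. So $WF_{\mathcal A_t}(f)\ne WF_{\mathcal A}(f)$ for $t\neq0$.

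## Appendix. The factorization theorem in sharp form

Nothing in this appendix is used above. We include it because the bypassed factorization is also stated as a theorem in [CGR], in a range where it needs correction.

Let $g(x)=2^{d/4}e^{-\pi|x|^2}$ and $\Phi(z)=Wg(z)=2^de^{-2\pi|z|^2}$. For $b\in\mathcal S'(\mathbb R^{2d})$, put
$$b^\sharp(\eta)=\sup_z\big|\mathcal F\big(b\,\Phi(\cdot-z)\big)(\eta)\big|.$$
For $0<q\le1$ and $s\ge0$, the space $X^q_s=M^{\infty,q}_{1\otimes v_s}(\mathbb R^{2d})$ is defined by $\langle\cdot\rangle^sb^\sharp\in L^q$.

Theorem 7.2 of [CGR] asserts that $\sigma\in X^q_s$ implies $U_t=S_t\mathrm{Op}(b_t)$ with $b_t\in X^q_s$. For $q=1$ this is the theorem of [CGNR], and that case suffices for the proof of Theorem 1 in [CGR]. For $q<1$ the space is not locally convex, and the time integrals in (2) lose exactly $1/q-1$ derivatives.

**Theorem 2.** *Let $d\ge1$, $0<q\le1$, $s\ge0$ and $\beta=s+1/q-1$.*

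**(a)** *If $\sigma\in X^q_\beta$, then for every real quadratic form $a$ and every $t$ we have $U_t=S_t\mathrm{Op}(b_t)$ with $b_t\in X^q_s$.*

**(b)** *Let $q<1$, $a=2\pi x\cdot\xi$ and $t=\log2$. There is a real potential $\sigma=\sigma(x)$ which belongs to $X^q_r$ for all $0\le r<\beta$, in particular to $X^q_s$, and for which $b_t\notin X^q_s$.*

**Proof of (a).** We follow the majorization scheme of [CGNR]. The new point is estimate (7).

Write $g_z=\rho(z)g$. Say that a measurable $h\ge0$ *dominates* $T$ if $|\langle Tg_z,g_w\rangle|\le h(w-z)$ for all $z,w$. With $Q_k=k+[0,1)^{2d}$, put
$$[h]_s=\sum_{k\in\mathbb Z^{2d}}\Big(\sup_{Q_k}h\Big)^q\langle k\rangle^{sq}.$$
This quantity is countably subadditive and homogeneous of degree $q$. By Peetre's inequality, $[h*h']_s\le C[h]_s[h']_s$.

We use the known characterization: $b\in X^q_s$ if and only if $\mathrm{Op}(b)$ is dominated by some $h$ with $[h]_s<\infty$. It combines two facts. The least dominating function is $(x,\xi)\mapsto b^\sharp(\xi,-x)$ [G], and $[b^\sharp]_s\asymp\|\langle\cdot\rangle^sb^\sharp\|_q^q$ [GS].

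The inversion formula $f=\int\langle f,g_y\rangle g_y\,dy$ shows that a product of operators is dominated by the convolution of their dominating functions. By Moyal's identity,
$$|\langle S_\tau g,g_y\rangle|^2=\int\Phi(\chi_\tau^{-1}z)\Phi(z-y)\,dz.$$
Hence $|\langle S_\tau g,g_y\rangle|\le\varphi(y):=Ce^{-c|y|^2}$ for $\tau$ in the interval $E$ between $0$ and $t$.

Let $h_0$ dominate $V$, with $[h_0]_\beta<\infty$. Set $h=\varphi*\varphi*h_0$, so that $[h]_\beta<\infty$. Expanding $S_\tau g_z=\rho(\chi_\tau z)S_\tau g$ and $S_\tau g_w$ by the inversion formula shows that $h\circ\chi_\tau$ dominates $V_\tau$. Since convolution is commutative, (2) shows that $B$ is dominated by
$$\varphi+\sum_{n\ge1}\frac{G^{*n}}{n!},\qquad G=\int_Eh\circ\chi_\tau\,d\tau .$$
We have $[G^{*n}/n!]_s\le C^n[G]_s^n/(n!)^q$, so it remains to prove $[G]_s<\infty$.

Fix $k$ and divide $E$ into $n_k=\lceil\langle k\rangle\rceil$ equal intervals. As $\tau$ ranges over one of them, the sets $\chi_\tau^{-1}Q_k$ stay in a single ball of radius $C$, whose centre has norm at most $C\langle k\rangle$. Therefore
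$$\Big[\int_E\mathbf 1_{Q_k}\circ\chi_\tau\,d\tau\Big]_s\le C\,n_k\,n_k^{-q}\langle k\rangle^{sq}\le C'\langle k\rangle^{\beta q}. \tag{7}$$
Since $h\le\sum_k(\sup_{Q_k}h)\mathbf 1_{Q_k}$, summing gives $[G]_s\le C'[h]_\beta<\infty$. ∎

**Proof of (b).** Here $\beta>0$. For a small $\varepsilon\in(0,1)$, take the Weierstrass function
$$\sigma(x)=\varepsilon\sum_{k\ge1}2^{-k\beta}\cos(2\pi2^kx_1).$$
Then $\sigma^\sharp(\eta)\le\sum_{k,\pm}2^{-k\beta}\hat\Phi(\eta\pm2^ke_1)$. For $0\le r<\beta$ this gives
$$\|\langle\cdot\rangle^r\sigma^\sharp\|_q^q\le C\sum_k2^{-k(\beta-r)q}<\infty .$$

Since $\mathrm{Op}(a)=-i(x\cdot\nabla+d/2)$, we have $S_\tau f(x)=e^{\tau d/2}f(e^\tau x)$. So $V_\tau$ is multiplication by $\sigma(e^{-\tau}x)$. These operators commute, and by (2) the symbol $b_t$ is the function
$$b(x_1)=\exp\Big(i\int_0^{\log2}\sigma(e^{-\tau}x)\,d\tau\Big)=\exp\Big(i\varepsilon\int_{\mathbb R}\nu(\lambda)e^{2\pi i\lambda x_1}\,d\lambda\Big).$$
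Here the substitution $\lambda=2^ke^{-\tau}$ gives $\nu=0$ on $[-1,1]$ and
$$\nu(\lambda)=\frac{2^{-k\beta}}{2|\lambda|}\qquad\text{for } 2^{k-1}<|\lambda|\le2^k,\ k\ge1.$$

Put $\omega(\lambda)=\langle\lambda\rangle^{-1-\beta}$, so that $\nu\asymp\omega$ for $|\lambda|>1$. We have $\omega*\omega\le C\omega$, because $\omega$ is integrable and one of the two arguments in the convolution has modulus at least $|\lambda|/2$.

Let $\gamma(u)=\sqrt2\,e^{-2\pi u^2}$. Then $0<\hat\gamma\le C\omega$ and $\nu*\hat\gamma\ge c\,\omega$. Expanding the exponential gives
$$\widehat{b\gamma}=\hat\gamma+i\varepsilon\,\nu*\hat\gamma+\sum_{n\ge2}\frac{(i\varepsilon)^n}{n!}\,\nu^{*n}*\hat\gamma .$$
It follows that $\operatorname{Im}\widehat{b\gamma}\ge(c\varepsilon-C\varepsilon^2)\,\omega$, with constants independent of $\varepsilon$. Fix $\varepsilon$ so that $c'=c\varepsilon-C\varepsilon^2>0$.

Since $\Phi=\gamma\otimes\dots\otimes\gamma$, taking $z=0$ in the definition of $b_t^\sharp$ yields
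$$b_t^\sharp(\eta)\ge c'\,\omega(\eta_1)\prod_{j=2}^{2d}\hat\gamma(\eta_j).$$
Finally $(1+\beta-s)q=1$, so
$$\|\langle\cdot\rangle^sb_t^\sharp\|_q^q\ge c''\int_{\mathbb R}\langle\lambda\rangle^{-1}\,d\lambda=\infty .$$
Thus $b_t\notin X^q_s$. ∎
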